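\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\X}{\mathsf{X}}

\begin{document}
\title{One can hear the shape of a random walk on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larsen proved, using the classification of finite simple groups, that a primitive unbiased finitely supported random walk on $\Z$ is determined up to reflection by its return probabilities, provided its degree is neither $10$ nor a square. We give a short proof which works in every degree and which replaces primitivity by the weaker condition that the steps generate $\Z$. It uses the residue theorem, analytic continuation around a single point, and the Galois correspondence.
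\end{abstract}
\maketitle

\section{Introduction}

By a \emph{random walk} we mean a walk on $\Z$, starting at $0$, whose steps $\X_1,\X_2,\ldots$ are independent and have a common finitely supported law. Following Michael Larsen \cite{Larsen}, we call the Laurent polynomial
\begin{equation}
\label{shape}
\chi(t)=\sum_{k=-e}^f\kappa_kt^k,\qquad \kappa_k=\Pr[\X_1=k],\quad \kappa_{-e}\kappa_f\neq 0,
\end{equation}
the \emph{shape} of the walk. The \emph{spectrum} $I_\bullet$ consists of the numbers
$$I_m=\Pr[\X_1+\cdots+\X_m=0],\qquad m\ge 0;$$
thus $I_m$ is the constant term of $\chi^m$. Walks of shapes $\chi$ and $\omega$ are \emph{equivalent} if $\chi(t)=\omega(t)$ or $\chi(t)=\omega(t^{-1})$.

A walk is \emph{unbiased} when $\chi'(1)=0$. In that case, unless $\chi=1$, both $e$ and $f$ are positive, so $\chi$ is a rational function of \emph{degree} $n=e+f$ whose poles are $0$ and $\infty$. A walk is \emph{primitive} when its shape has no decomposition $R_1\circ R_2$ with $R_1,R_2$ rational of degree at least $2$. We call it \emph{reduced} when its support $\{k\mid\kappa_k\neq 0\}$ generates the group $\Z$.

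Our subject is the following problem \cite[Question~1.1]{Larsen}.

\begin{quest}
\label{question}
Must two primitive unbiased random walks with the same spectrum be equivalent?
\end{quest}

Some hypothesis such as primitivity is necessary, because passing from $\chi(t)$ to $\chi(t^k)$ with $k\ge 2$ leaves the spectrum unchanged. Max Zhou \cite{Zhou} showed that reduced symmetric walks are distinguished from one another by their spectra. Larsen \cite[Theorem~1.2]{Larsen} answered Question~\ref{question} affirmatively when the degree of one of the walks is neither $10$ nor a perfect square. His proof goes through Peter M\"uller's list \cite{Muller} of the primitive permutation groups containing an element with two cycles, and so depends on the classification of finite simple groups. For lattices of high rank, Pieter Belmans, Sergey Galkin, and Swarnava Mukhopadhyay \cite{BGM} have found inequivalent unbiased walks with the same spectrum.

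We prove the following two theorems. The first settles a stronger form of the question, also raised in \cite[\S1]{Larsen}.

\begin{thm}
\label{main}
Two reduced unbiased random walks with the same spectrum are equivalent.
\end{thm}

The second, an immediate consequence, is Larsen's theorem with the condition on the degree removed.

\begin{thm}
\label{primitive}
Two primitive unbiased random walks with the same spectrum are equivalent.
\end{thm}

The proof has three steps:
$$I_\bullet\ \xrightarrow{\ \text{residues}\ }\ w\bmod\C^\times\ \xrightarrow{\ \text{monodromy at }1\ }\ b/a\ \xrightarrow{\ \text{Galois theory}\ }\ \{\chi(t),\chi(t^{-1})\}.$$
For $|u|>1$, each solution of $\chi(t)=u$ is either small ($|t|<1$) or large ($|t|>1$), and $w(u)$ denotes the product of the small ones. In \S2 we see that the spectrum determines $w$ up to a constant factor. When $u$ travels around $1$, one small solution $a$ changes places with one large solution $b$, and no other solution crosses the unit circle. This multiplies $w$ by $b/a$, so the spectrum determines $b/a$.

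It remains to separate $a$ from $b$. The same loop changes the rate of growth at $u=\infty$ of $a$ and of $b$, and of no other solution. The change in growth rate is therefore a homomorphism which is positive on $a$, negative on $b$, and zero on all other solutions. Suppose a second walk gives $d/c=b/a$. In \S3 we use this homomorphism to show that every field automorphism over $\C(u)$ which fixes $a$ must fix $c$ or $d$. Hence $c$ or $d$ is a rational function of $a$. From this we deduce the theorems in \S4, along with corollaries for biased walks and for representations of $U(1)$.

That the spectrum determines the logarithmic derivative of $b/a$ is due to Larsen \cite[\S2]{Larsen}, who obtained it by Laplace's method. The plan of separating $a$ from $b$ by Galois theory and the behavior at infinity is also his. The material of \S2 is classical. The residue formula and the square root singularity at which $a$ meets $b$ can be found in the work of Cyril Banderier and Philippe Flajolet \cite{BF} on lattice paths. Hans Duistermaat and Wilberd van der Kallen \cite{DvdK} studied constant terms by continuing the same sum of residues; see \cite{Pakovich} for a general treatment by monodromy, and \cite{ES} for an approach by valuations which goes back to Paul Monsky. The new ingredient here is the homomorphism just described and its use in \S3. That argument was suggested by Hassler Whitney's recovery of the vertices of a graph from the incidences among its edges \cite{Whitney}, the edges in our case being the conjugates of the pair $(a,b)$. The proofs below do not rely on any of these papers.

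\section{Monodromy}

Throughout this section, \eqref{shape} is the shape of a reduced unbiased walk. Choose $\epsilon\in(0,\pi/2)$ so small that the sector
$$U=\{u\in\C\setminus\{1\}\mid 0<\arg(u-1)<\epsilon\}$$
contains none of the finitely many critical values of $\chi$. As $U$ is simply connected, the $n$ zeros of the polynomial
$$P_u(t)=t^e(\chi(t)-u)$$
are given by $n$ distinct holomorphic functions $x\colon U\to\C^\times$. We call them the \emph{branches}; they satisfy $\chi(x(u))=u$.

We have $|u|>1$ on $U$, while $|\chi|\le 1$ on the unit circle. Each branch $x$ is therefore either \emph{small}, meaning that $|x|<1$ on all of $U$, or \emph{large}, meaning that $|x|>1$ on all of $U$. Let $w=w_\chi$ be the product of the small branches.

\begin{lem}
\label{residues}
For $u\in U$,
$$\sum_{m=0}^\infty I_mu^{-m-1}=-\frac{w'(u)}{w(u)}.$$
\end{lem}

\begin{proof}
Since $I_m$ is the constant term of $\chi^m$, summing a geometric series gives
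$$\sum_{m=0}^\infty I_mu^{-m-1}=\frac1{2\pi i}\oint_{|t|=1}\frac{dt}{t(u-\chi(t))}.$$
The integrand is holomorphic at $t=0$ because $e\ge 1$. Its poles in the unit disk are the points $x(u)$ with $x$ small. They are simple, with residues $-1/(x\chi'(x))=-x'/x$, and these add up to $-w'/w$.
\end{proof}

For a nowhere vanishing function $g$ on $U$, define the \emph{growth rate}
$$v(g)=\lim_{u\to\infty,\ u\in U}\frac{\log|g(u)|}{\log|u|}$$
when the limit exists in $\R$. The functions for which it exists form a multiplicative group, on which $v$ is a homomorphism to $(\R,+)$.

\begin{lem}
\label{growth}
Every small branch has growth rate $-1/e$, and every large branch has growth rate $1/f$.
\end{lem}

\begin{proof}
The function $\chi$ is bounded on compact subsets of $\C^\times$. As $u\to\infty$, a small branch $x$ must therefore tend to $0$, and so $u=\chi(x)\sim\kappa_{-e}x^{-e}$. Likewise, a large branch $x$ tends to $\infty$, and $u\sim\kappa_fx^f$.
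\end{proof}

Let $\tau$ denote analytic continuation once counterclockwise around the circle $|u-1|=r$, beginning and ending at a point of $U$. Here $r$ is so small that $\chi$ has no critical value with $0<|u-1|\le r$. Then $\tau$ permutes the branches, and the permutation does not change if $r$ is decreased.

\begin{prop}
\label{swap}
There are a small branch $a$ and a large branch $b$, both tending to $1$ as $u\to 1$, such that $\tau a=b$ and $\tau b=a$. For every other branch $x$, the branches $x$ and $\tau x$ are both small or both large. In particular,
$$\frac{\tau w}{w}=\frac ba.$$
\end{prop}

\begin{proof}
If $|t|=1$ and $\chi(t)=1$, then $\sum_k\kappa_k(1-\Re\, t^k)=0$, so $t^k=1$ for every $k$ in the support. As the walk is reduced, $t=1$. As it is unbiased, $\chi'(1)=0$ and $\chi''(1)=\sum_kk^2\kappa_k>0$. Thus $P_1$ has a zero of order exactly $2$ at $t=1$, and its other $n-2$ zeros, counted with multiplicity, lie off the unit circle.

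The leading coefficient of $P_u$ does not depend on $u$, so the zeros vary continuously. For $r$ small and $|u-1|\le r$, two of them stay near $1$, and the other $n-2$ stay at a distance from the unit circle. None of these $n-2$ can cross the unit circle as $u$ goes around $1$.

To describe the two zeros near $1$, write $\chi(t)-1=\phi(t)^2$ near $t=1$, with $\phi$ holomorphic, $\phi(1)=0$, and $\phi'(1)>0$. The two zeros are
$$\phi^{-1}\bigl(\pm\sqrt{u-1}\bigr)=1\pm\frac{\sqrt{u-1}}{\phi'(1)}+O(|u-1|).$$
On $U$, take the square root with argument in $(0,\pi/4)$. The minus sign then gives a small branch $a$ and the plus sign a large branch $b$. Since $\tau$ reverses the sign of the square root, it interchanges them. Finally, $\tau$ permutes the small branches other than $a$, so it fixes $w/a$.
\end{proof}

\section{Quotients of conjugates}

In this section, $M/K$ is an arbitrary finite Galois extension, and $X$ and $Y$ are subsets of $M^\times$, each stable under $\Gal(M/K)$. We write $\Gamma$ for the subgroup of $M^\times$ generated by $X\cup Y$.

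\begin{prop}
\label{separate}
Let $a,b\in X$ and $c,d\in Y$ satisfy $b/a=d/c$. Suppose there is a homomorphism $\ell\colon\Gamma\to(\R,+)$ which vanishes on $X\setminus\{a,b\}$ and on $Y\setminus\{c,d\}$ and satisfies
$$\ell(a)>0>\ell(b),\qquad \ell(c)>0>\ell(d).$$
Then $c\in K(a)$ or $d\in K(a)$.
\end{prop}

\begin{proof}
Let $\sigma\in H:=\Gal(M/K(a))$. Since $b\neq a$, we have $\sigma b\in X\setminus\{a\}$, so $\ell(\sigma b)\le 0$. Applying first $\sigma$ and then $\ell$ to the equation $c/d=a/b$, we get
$$\ell(\sigma c)-\ell(\sigma d)=\ell(a)-\ell(\sigma b)>0.$$
Hence $\ell(\sigma c)>0$ or $\ell(\sigma d)<0$. As $\sigma c$ and $\sigma d$ belong to $Y$, this says that $\sigma c=c$ or $\sigma d=d$.

Thus $H$ is the union of the stabilizers in $H$ of $c$ and of $d$. No group is the union of two proper subgroups, so $H$ fixes $c$ or $H$ fixes $d$. The fixed field of $H$ is $K(a)$.
\end{proof}

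\section{The main theorems}

We begin with Theorem~\ref{main}.

\begin{proof}
Let $\chi$ and $\omega$ be the two shapes, labeled so that $\deg\chi\le\deg\omega$. Apply \S2 to both, with the same sector $U$ and the same circle around $1$. Let $X$ and $Y$ be the sets of branches for $\chi$ and $\omega$. Let $a,b\in X$ and $c,d\in Y$ be the pairs given by Proposition~\ref{swap}, with $a$ and $c$ small.

Inside the field of meromorphic functions on $U$, let $K=\C(u)$ and $M=K(X\cup Y)$. Each of $X$ and $Y$ is the full set of roots of a polynomial over $K$, so $M/K$ is a finite Galois extension whose group preserves both sets. Analytic continuation respects algebraic relations and fixes $K$, so $\tau$ defines an element of $\Gal(M/K)$.

By Lemma~\ref{residues}, $w_\chi$ and $w_\omega$ have the same logarithmic derivative, so their ratio is constant. Proposition~\ref{swap} now gives
$$\frac ba=\frac{\tau w_\chi}{w_\chi}=\frac{\tau w_\omega}{w_\omega}=\frac dc.$$
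The group $\Gamma$ generated by $X\cup Y$ is stable under $\tau$, and $v$ is defined on it by Lemma~\ref{growth}. We may therefore define a homomorphism $\ell\colon\Gamma\to\R$ by
$$\ell(g)=v(\tau g)-v(g).$$
By Lemma~\ref{growth} and Proposition~\ref{swap}, $\ell$ vanishes on $X\setminus\{a,b\}$, and
$$\ell(a)=-\ell(b)=\frac1e+\frac1f>0.$$
In the same way, $\ell$ vanishes on $Y\setminus\{c,d\}$, and $\ell(c)=-\ell(d)>0$. By Proposition~\ref{separate}, some $y\in\{c,d\}$ belongs to $K(a)$.

Since $u=\chi(a)$, we have $K(a)=\C(a)$, so $y=R(a)$ for some $R\in\C(t)$. Then $\chi(a)=u=\omega(R(a))$, and as $a$ is not constant,
$$\chi=\omega\circ R.$$
Our assumption on degrees forces $\deg R=1$. Both $\chi$ and $\omega$ have $\{0,\infty\}$ as their set of poles, so $R$ preserves this set, and $R(t)=\lambda t^{\pm1}$ for some $\lambda\in\C^\times$. Letting $u\to1$ in the equation $y=\lambda a^{\pm1}$, we find $\lambda=1$.
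\end{proof}

Next we deduce Theorem~\ref{primitive}.

\begin{proof}
The walk of shape $1$ is the only one with $I_1=1$, so we may assume that neither walk has this shape. If the support of an unbiased shape $\chi\neq1$ generates $k\Z$ with $k\ge2$, then $\chi(t)=\psi(t^k)$, where $\psi$ has degree $e/k+f/k\ge2$, so $\chi$ is not primitive. Both walks are therefore reduced, and Theorem~\ref{main} applies.
\end{proof}

By rescaling, we can dispense with the conditions $\chi(1)=1$ and $\chi'(1)=0$. In particular, the next statement covers biased walks.

\begin{cor}
\label{biased}
Let $\chi$ and $\omega$ be Laurent polynomials with non-negative real coefficients. Assume that the support of each generates $\Z$ and contains integers of both signs. If $\chi^m$ and $\omega^m$ have the same constant term $C_m$ for all $m\ge1$, then $\chi(t)=\omega(\lambda t^{\pm1})$ for some $\lambda>0$.
\end{cor}

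\begin{proof}
Every reduced unbiased walk satisfies $\limsup_m I_m^{1/m}=1$. Otherwise the series in Lemma~\ref{residues} would converge in a disk about $u=1$, and $w$ would extend holomorphically to that disk, contrary to $\tau w\neq w$.

On $(0,\infty)$, the function $\chi$ attains a minimum $\mu>0$ at some point $t_0$. Then $\chi(t_0t)/\mu$ is the shape of a reduced unbiased walk with $I_m=\mu^{-m}C_m$, so $\mu=\limsup_mC_m^{1/m}$. It follows that $\omega$ has the same minimum $\mu$, attained, say, at $t_1$. Theorem~\ref{main}, applied to $\chi(t_0t)/\mu$ and $\omega(t_1t)/\mu$, gives $\chi(t_0t)=\omega(t_1t^{\pm1})$.
\end{proof}

Finally, the applications to $U(1)$ in \cite{Zhou} and \cite{Larsen} hold with no assumption of self-duality or primitivity and no condition on the degree.

\begin{cor}
Let $V$ and $W$ be faithful finite-dimensional complex representations of $U(1)$ with trivial determinant. If
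$$\dim(V^{\otimes m})^{U(1)}=\dim(W^{\otimes m})^{U(1)}$$
for all $m\ge1$, then $W$ is isomorphic to $V$ or to its dual.
\end{cor}

\begin{proof}
The characters $\chi$ and $\omega$ of $V$ and $W$ satisfy the hypotheses of Corollary~\ref{biased}, so $\chi(t)=\omega(\lambda t^{\pm1})$ with $\lambda>0$. The condition on determinants says that $\chi'(1)=\omega'(1)=0$. Hence $\omega'(\lambda)=\omega'(1)=0$, and since $\omega$ is strictly convex on $(0,\infty)$, we have $\lambda=1$.
\end{proof}

\end{document}
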